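# De Sitter from flux-induced T-branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A T-brane in a background of supersymmetry breaking flux gives a positive vacuum energy of order $\mathcal V^{-8/3}$. Its coefficient is fixed by quantised gauge flux, and this was recently shown to leave the resulting de Sitter vacua with small volume or large warping. We show that the quantisation affects only one class of T-branes. The Bianchi identity on the D7-branes gives an exact lower bound on their potential, valid for any gauge group, bundle and imaginary self-dual flux, with the known uplift as a special case. We then take a stable and rigid bundle which is holomorphic only on a sublocus of complex structure moduli space. If three-form fluxes fix the moduli at a small distance $\epsilon$ from this locus, the stack settles in a T-brane with all its scalars massive and with positive energy proportional to $\epsilon^4\mathcal V^{-4/3}$. This uplift is tunable and allows de Sitter vacua at exponentially large volume. We construct a suitable bundle on an O7-plane of $\mathbb P_{1,1,1,6,9}[18]$. Three-form fluxes are treated as continuous parameters.

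## 1 Introduction

Type IIB orientifolds contain D7-branes to cancel the charge of the O7-planes, and three-form fluxes to fix the dilaton and the complex structure [1]. In the Large Volume Scenario (LVS) [2] the Kähler moduli are then fixed in an AdS vacuum. It is natural to ask whether the same branes and fluxes can also supply the positive energy needed for a de Sitter (dS) vacuum.

Cicoli, Quevedo and Valandro [3] showed that they can. A non-primitive gauge flux forces the Higgs field $\Phi$ of a D7 stack into a T-brane, that is, a configuration with $[\Phi,\Phi^\dagger]\neq0$ [4]. Supersymmetry breaking flux gives $\Phi$ a mass, and the result is an uplifting term $C_{\rm up}\mathcal V^{-8/3}$. This term has been used in several compact models [5].

Junghans has recently derived the full potential of a D7 stack from the non-Abelian DBI action [6] and re-examined the uplift [7]. For flux in the Cartan subalgebra, $C_{\rm up}$ cannot be tuned small. He found that the string-frame volume of any dS vacuum is then bounded by a topological number, often of order one. In about 600 models where larger volumes are possible, warping corrections are not suppressed. He also pointed out unstabilised brane moduli, and concluded that a consistent T-brane uplift is unlikely.

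In this paper we find T-branes to which the volume bound does not apply. Their gauge bundle is stable, so it solves the D-term equation with $\Phi=0$. The Higgs field is instead sourced by an F-term, when the three-form fluxes pull the complex structure slightly away from the locus where the bundle is holomorphic. We obtain three results.

1. Every configuration of a D7 stack obeys an exact lower bound on its energy in terms of $[\Phi,\Phi^\dagger]$ and the gravitino mass. The bound extends the uplift of [3] to all T-branes.
2. Flux-induced T-branes are local minima with all D7 scalars massive. They saturate the bound at leading order, with $V_{\rm up}\propto\epsilon^4\mathcal V^{-4/3}$. This is our main result.
3. A bundle with the required properties exists on the large O7-plane of the standard LVS orientifold. It uses 9 of the 138 available units of D3 charge.

Several ingredients are borrowed. The obstruction to keeping a bundle holomorphic is the Atiyah class [8], which was used for heterotic moduli stabilisation in [9]. Uplifting by a Fayet-Iliopoulos (FI) model with a mass term appears in [10], and uplifting by small flux-tuned F-terms in [11]. The effect of heavy vector multiplets on supersymmetry breaking is discussed in [12]. Compact T-branes without three-form flux were studied in [13]. Ref. [6] discusses Kaluza-Klein (KK) corrections to the 4D potential as effects to be kept under control. Our uplift is an effect of this type, which we compute and put to use.

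We work in the same approximation as [3,6], with the leading 8D action coupled to no-scale supergravity. As in [3], three-form fluxes are treated as tunable. We show that an open set of real fluxes gives dS vacua, but we do not exhibit integer fluxes in this set.

Section 2 explains the mechanism in a 4D model and recalls what the LVS requires of an uplift. Section 3 contains the 8D derivation and the compact example. Appendix A proves the properties of the bundle, and Appendix B fixes normalisations.

## 2 4D point of view: an uplift quartic in the Higgs field

### 2.1 Two ways to cancel an FI term

A magnetised stack has two kinds of charged scalars. Modes of $\Phi$ have a Kähler metric independent of the volume, while Wilson line modes take part in the no-scale structure [14]. Take a Wilson line $Y$ of charge $+1$ and a Higgs mode $\varphi$ of charge $-1$, with $M_P=1$ and

$$
K=-3\ln\varrho+|\varphi|^2,\qquad \varrho=T+\bar T-|Y|^2,\qquad W=W_0+\nu\,Y\varphi . \tag{2.1}
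$$

The modulus $T$ shifts under the $U(1)$, which gives an FI term $\xi=3q/\varrho$ with $q$ quantised. The F-term potential is

$$
V_F=e^K\Big(|\nu Y+\bar\varphi W|^2+\frac{\varrho}{3}|\nu\varphi|^2\Big). \tag{2.2}
$$

Define $y^2=3|Y|^2/\varrho$ and $M^2=e^K|\nu|^2\varrho/3$. For $|\varphi|\ll1$ we can treat $m_{3/2}$ and $M$ as constants at fixed $\varrho$. Minimising over the relative phase and imposing D-flatness gives

$$
V_F=\big(m_{3/2}|\varphi|-My\big)^2+M^2|\varphi|^2,\qquad y^2-|\varphi|^2=\xi . \tag{2.3}
$$

We solve the constraint by $y^2+|\varphi|^2=|\xi|\cosh\theta$ and $2y|\varphi|=|\xi|\sinh\theta$. The minimum over $\theta$ is

$$
V_{\rm up}=\frac12\Big(|\xi|\sqrt{m_{3/2}^4+4M^4}-\xi\,m_{3/2}^2\Big). \tag{2.4}
$$

For $\xi<0$ and $M\to0$, the Higgs mode cancels the FI term and $V_{\rm up}=m_{3/2}^2|\xi|\propto\mathcal V^{-8/3}$. This is the uplift of [3].

For $\xi>0$ and $M\ll m_{3/2}$, the Wilson line cancels the FI term. The mass term induces a small VEV $|\varphi|^2=q|\nu/W_0|^2$, and

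$$
V_{\rm up}=m_{3/2}^2\,\frac{|\varphi|^4}{\xi}\ \propto\ \frac{|\nu|^4}{|W_0|^2\,\mathcal V^{4/3}} . \tag{2.5}
$$

The coefficient is now set by $\nu$, which is a function of the complex structure moduli and is not quantised.

### 2.2 dS LVS vacua

Write a general uplift as $V_{\rm up}=m_{3/2}^2\,U/\mathcal V$, with $U\propto\mathcal V^{3-p}$ and $m_{3/2}^2=g_sW_0^2/(2\mathcal V^2)$. The LVS potential is [2]

$$
V=\frac{g_s}{2}\left[\frac{8a_s^2A_s^2\sqrt{\tau_s}\,e^{-2a_s\tau_s}}{3\lambda_s\mathcal V}-\frac{4a_sA_sW_0\tau_se^{-a_s\tau_s}}{\mathcal V^2}+\frac{3\zeta W_0^2}{4g_s^{3/2}\mathcal V^3}\right]+V_{\rm up}. \tag{2.6}
$$

Here $\mathcal V=\lambda_b\tau_b^{3/2}-\lambda_s\tau_s^{3/2}$, the small cycle carries a superpotential $A_se^{-a_sT_s}$, and $\zeta>0$ is the $\alpha'^3$ coefficient. At leading order in $1/(a_s\tau_s)$, minimising over $\tau_s$ gives

$$
\mathcal V=\frac{3\lambda_sW_0\sqrt{\tau_s}}{4a_sA_s}e^{a_s\tau_s},\qquad V=\frac{g_sW_0^2}{2\mathcal V^3}\,b,\qquad b=\frac{3\zeta}{4g_s^{3/2}}-\frac32\lambda_s\tau_s^{3/2}+U . \tag{2.7}
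$$

Let primes denote derivatives with respect to $\ln\mathcal V$, and following [7] set

$$
\alpha=\frac{4(3-p)\,a_sU}{9\lambda_s\sqrt{\tau_s}} . \tag{2.8}
$$

A stationary point has $3b=b'$, and the sign of $V''$ there is that of $b''-3b'$. One finds

$$
b'=\frac{9\lambda_s\sqrt{\tau_s}}{4a_s}(\alpha-1),\qquad b''-3b'=\frac{9\lambda_s\sqrt{\tau_s}}{4a_s}(3-p\alpha).
$$

So there is a dS minimum when

$$
1<\alpha<\frac3p,\qquad\text{at}\qquad \tau_s\simeq\frac1{g_s}\Big(\frac{\zeta}{2\lambda_s}\Big)^{2/3}. \tag{2.9}
$$

For the uplift of [3], $U$ is a quantised multiple of the large two-cycle volume $t$. Then (2.9) bounds the string-frame volume $\sqrt{g_s}\,t$ by topological data. This is the obstruction found in [7]. It is absent for (2.5), where a small $\nu$ can compensate a large volume.

### 2.3 What the 4D model leaves open

The model (2.1) is only an illustration, for three reasons.

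- The Wilson line VEV and the $U(1)$ mass are of the order of the KK scale, so a whole tower of vector multiplets contributes to (2.5).
- A real stack has many more scalars, which might relax the energy to zero or be tachyonic.
- It is not clear that a compact geometry provides a small $\nu$.

We now address these points in eight dimensions.

## 3 8D point of view: dS from obstructed bundles

### 3.1 The D7 potential

Consider a stack on a smooth compact divisor $D$, with Kähler form $J$ and canonical bundle $K_D$. Its fields are a unitary connection $A$ with anti-Hermitian curvature $F$, and a $(2,0)$-form $\Phi$ in the complexified adjoint bundle $\mathrm{ad}$. Locally we write $\Phi=\hat\Phi\,e$, where $e$ has unit norm, so that $e\wedge\bar e$ is the volume form. We define

$$
\sigma=[\hat\Phi,\hat\Phi^\dagger].
$$

In imaginary self-dual (ISD) flux, the potential derived in [6] is proportional to

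$$
\mathcal E=\|f\|^2+\|g\|^2+\tfrac14\|\mathcal D\|^2, \tag{3.1}
$$

$$
f=F^{0,2}+m\,\Phi^\dagger+\mu\,\Phi,\qquad g=\bar\partial_A\Phi,\qquad \mathcal D=i\Lambda F+\sigma . \tag{3.2}
$$

Norms are $L^2$ norms on $D$, and $\Lambda$ is contraction with $J$. The constant $m$ is proportional to the $(0,3)$ flux. The map $\mu$ from $(2,0)$-forms to $(0,2)$-forms is a pointwise multiplication fixed by the $(2,1)$ flux, and does not act on gauge indices. These flux couplings go back to [15]. For $m=\mu=0$, the zeros of $\mathcal E$ solve the Vafa-Witten equations [16].

The 4D potential is (see Appendix B)

$$
V=m_{3/2}^2\,\frac{\mathcal E}{8\pi^2|m|^2\,\mathcal V}. \tag{3.3}
$$

At fixed fluxes, $w^2\equiv|m|^2\mathcal V$ is a constant of order $g_sW_0^2$.

We also let the dilaton and the complex structure moduli, together called $z$, vary. For this we use the standard no-scale completion of (3.1) [14,17]. In it $f$ and $g$ are the F-terms of $\Phi$ and $A$, and the F-terms $\mathcal Z\propto D_zW$ add one more square:

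$$
\mathcal E_{\rm tot}=\mathcal E+|\mathcal Z|^2 . \tag{3.4}
$$

We need only two properties of $\mathcal Z$. It is a smooth, volume-independent function of the fluxes, of $z$, of $A$ and of the geometric displacement of the branes. At $\Phi=0$ it reduces to the bulk F-terms of [1].

### 3.2 A lower bound for all T-branes

The terms $f$ and $g$ are not independent. The Bianchi identity gives $\bar\partial_A^2\Phi=[F^{0,2},\Phi]$. We eliminate $F^{0,2}$ using (3.2) and note that $[\mu\Phi,\Phi]=0$. This gives

$$
*\big(\bar\partial_Ag+[\Phi,f]\big)=m\,\sigma . \tag{3.5}
$$

No equation of motion has been used, and the $(2,1)$ flux has dropped out.

**Proposition 1.** *For any gauge group, any ISD flux and any smooth $(A,\Phi)$,*

$$
\mathcal E\ \geq\ |m|^2\,\langle\sigma,\mathcal L^{-1}\sigma\rangle,\qquad \mathcal L\chi=\bar\partial_A^\dagger\bar\partial_A\chi+[\hat\Phi^\dagger,[\hat\Phi,\chi]] . \tag{3.6}
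$$

*In particular, if $m\neq0$, every configuration with $[\Phi,\Phi^\dagger]\not\equiv0$ has positive energy.*

*Proof.* Multiply (3.5) by a section $\chi$ of $\mathrm{ad}$, take the trace and integrate by parts. Since $\sigma$ is Hermitian,

$$
m\langle\sigma,\chi\rangle=\int_D\mathrm{Tr}\big(-\bar\partial_A\chi\wedge g+[\chi,\Phi]\wedge f\big).
$$

The Cauchy-Schwarz inequality gives

$$
|m|^2|\langle\sigma,\chi\rangle|^2\leq\big(\|f\|^2+\|g\|^2\big)\,\langle\chi,\mathcal L\chi\rangle .
$$

The operator $\mathcal L$ is elliptic and non-negative. Any $\chi$ in its kernel commutes with $\hat\Phi$, so $\mathrm{Tr}\,\chi\sigma=\mathrm{Tr}[\chi,\hat\Phi]\hat\Phi^\dagger=0$. Hence $\mathcal L^{-1}\sigma$ exists, and choosing $\chi=\mathcal L^{-1}\sigma$ gives (3.6). ∎

The bound has two very different regimes.

Suppose first that a Vafa-Witten solution is graded, so that the gauge bundle is $\bigoplus_kE_k$ and $\Phi$ maps $E_k$ to $E_{k+1}\otimes K_D$. Let $\chi$ act as $k$ on $E_k$. It is parallel and obeys $[\chi,\Phi]=\Phi$, so $\mathcal L\chi=\sigma$. Using $\mathcal D=0$,

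$$
\langle\sigma,\mathcal L^{-1}\sigma\rangle=\|\Phi\|^2=2\pi n,\qquad n=-\sum_kk\int_DJ\wedge c_1(E_k). \tag{3.7}
$$

The second equality is the analogue of Hitchin's formula on a curve [18]. For $\mu=0$ the solution has $f=m\Phi^\dagger$ and saturates (3.6), so

$$
V=m_{3/2}^2\,\frac{n}{4\pi\mathcal V}. \tag{3.8}
$$

This is the uplift of [3], for arbitrary rank and with non-Abelian $E_k$ allowed. It is quantised because the parallel section $\chi$ is lifted only by $\Phi$ itself.

Suppose instead that the bundle is stable. Then $\bar\partial_A^\dagger\bar\partial_A$ has a gap of the order of the KK scale, and for small $\Phi$ the bound is quartic in $\Phi$, as in (2.5). It remains to hold $\Phi$ at a small non-zero value.

### 3.3 T-brane background due to three-form fluxes

Write $J=tJ_0$, with $J_0$ fixed at fixed $z$ and $\mathcal V\propto t^3$. We neglect the dependence of $J_0$ on the small cycle, which disappears for $\tau_s\ll\tau_b$. After rescaling $\Phi\to\sqrt t\,\Phi$, the functional (3.1) keeps its form in the metric $J_0$, with

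$$
f=F^{0,2}+\delta\,(\hat m\,\Phi^\dagger+\hat\mu\,\Phi),\qquad \delta^2=\frac{w^2t}{\mathcal V}. \tag{3.9}
$$

The coefficients $\hat m$ and $\hat\mu$ are independent of the volume. The volume enters only through $\delta\sim m_{3/2}/M_{KK}$, and the geometric displacement of the branes is proportional to $\delta\,\Phi$.

Take a smooth family of real fluxes labelled by $\epsilon$. We make two assumptions about $\epsilon=0$.

**(i)** At $z=0$ there is a connection $A_0$ with $F^{0,2}=\Lambda F=0$ and $H^1(D,\mathrm{ad})=0$. The unbroken gauge group $G_0$ is semisimple or finite.

**(ii)** The flux is ISD at $z=0$, with $m\neq0$. In the vacuum $(z,A,\Phi)=(0,A_0,0)$, none of the modes $z$ and $\phi\in H^0(D,\mathrm{ad}\otimes K_D)$ is massless.

We evaluate $w$ in this vacuum and choose the phase of $\Phi$ so that $\hat m=1$ there.

A displacement $z=\epsilon\hat z$ gives $A_0$ a curvature $F^{0,2}=\epsilon\,j(\hat z)+O(\epsilon^2)$. The form $j(\hat z)$ is the contraction of the Beltrami differential with the $(1,1)$ curvature. Its class in $H^2(D,\mathrm{ad})$ is the Atiyah obstruction [8]. The linearised F-term equations of the light modes are

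$$
\mathcal Z_\epsilon+\mathcal Z_z(\hat z)+\mathcal Z_\Phi(\phi)=0,\qquad \big[\,j(\hat z)+\phi^\dagger+\hat\mu\phi\,\big]=0\ \text{ in }H^2(D,\mathrm{ad}), \tag{3.10}
$$

where subscripts denote the real-linear derivatives of $\mathcal Z$ with respect to $\epsilon$, $z$ and $\delta\,\Phi$. By Serre duality this system has as many equations as unknowns, and by (ii) it is non-degenerate. We call its solution $(\hat z_0,\phi_0)$. It does not depend on the volume.

**Theorem 2.** *Assume (i) and (ii), and let $\eta=\epsilon/\delta$. For sufficiently small $\delta$ and $\eta$, the functional $\mathcal E_{\rm tot}$ has a local minimum, non-degenerate modulo gauge transformations, with*

$$
z=\epsilon\big(\hat z_0+O(\eta)\big),\qquad \Phi=\eta\big(\phi_0+O(\eta)\big).
$$

*Its energy is*

$$
\mathcal E_{\rm tot}=\frac{\epsilon^4}{\delta^2}\Big(\kappa+O(\eta^2)+O(\epsilon)\Big),\qquad \kappa=\big\langle\sigma_0,(\bar\partial_{A_0}^\dagger\bar\partial_{A_0})^{-1}\sigma_0\big\rangle,\qquad\sigma_0=[\hat\phi_0,\hat\phi_0^\dagger]. \tag{3.11}
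$$

*The bracket is a smooth function of $\delta$ and $\eta$.*

*Proof.* We work in Sobolev spaces of high order, and identify the bundles of forms at different $z$ by smooth isometries. Operators without a subscript refer to $A_0$ and $z=0$. Split $\mathcal D=\mathcal D'+\mathcal D_0$, where $\mathcal D_0$ is the projection on the generators of $G_0$. We drop $\mathcal D_0$ until step 4, so the energy is $\|R\|^2$ with $R=(f,g,\tfrac12\mathcal D',\mathcal Z)$.

*1. Solutions at $\delta=\epsilon=0$.* For small $\phi\in H^0(\mathrm{ad}\otimes K_D)$, act on $(A_0,\phi)$ with a complex gauge transformation $e^s$, where $s$ is Hermitian and orthogonal to the generators of $G_0$. This preserves $F^{0,2}=0$ and $\bar\partial_A\Phi=0$. The linearisation of $\mathcal D'$ in $s$ is a multiple of the Laplacian, which is invertible on such $s$. The implicit function theorem therefore gives a solution of $R=0$ of the form

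$$
A_*(\phi)=A_0+O(\phi^2),\qquad \Phi_*(\phi)=\phi+O(\phi^3),
$$

with $A_*$ even and $\Phi_*$ odd in $\phi$.

*2. Rescaling.* Parametrise the fields modulo gauge transformations by $v=(\hat z,\phi,a,\psi)$, where

$$
z=\epsilon\hat z,\qquad A=A_*(\eta\phi)+\epsilon a,\qquad\Phi=\Phi_*(\eta\phi)+\epsilon\psi .
$$

Here $d^\dagger a=0$, and $\psi$ is orthogonal to the zero modes. Regard $\delta$ and $\eta$ as independent, with $\epsilon=\delta\eta$. Then $R$ vanishes identically at $\delta=0$ by step 1, and at $\eta=0$ by (i) and (ii). Hence $R=\epsilon\hat R(v;\delta,\eta)$ with $\hat R$ smooth.

*3. The limit $\eta=0$.* Here $\hat R$ is affine in $v$:

$$
\begin{aligned}
\hat f&=\bar\partial a^{0,1}+j(\hat z)+(\phi+\delta\,\psi)^\dagger+\hat\mu(\phi+\delta\,\psi),&\hat g&=\bar\partial\psi,\\
\hat{\mathcal Z}&=\mathcal Z_\epsilon+\mathcal Z_z(\hat z)+\mathcal Z_\Phi(\phi+\delta\,\psi),&\hat{\mathcal D}'&=i\Lambda\,da+\ell(\hat z).
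\end{aligned}
$$

The term $\ell$ comes from the variation of $\Lambda$. This system is triangular:

- $\hat g$ determines $\psi$.
- $\hat{\mathcal Z}$ and the harmonic part of $\hat f$ then determine $(\hat z,\phi)$, by (ii).
- $\hat{\mathcal D}'$ and the rest of $\hat f$ then determine $a$, because $H^1(\mathrm{ad})=0$.

So $\hat R$ has a unique zero $v_0$, with $\psi=0$ and $(\hat z,\phi)=(\hat z_0,\phi_0)$. Its linear part $\mathcal M$ is injective. The orthogonal complement of the range of $\mathcal M$ consists of the vectors $(0,r,0,0)$ with $r$ orthogonal to $\mathrm{im}\,\bar\partial$.

*4. Continuation in $\eta$.* At $\eta=0$ the Hessian of $\|\hat R\|^2$ is $2\mathcal M^\dagger\mathcal M$. It is invertible, and by ellipticity it is bounded below by a multiple of the squared $H^1$ norm. The implicit function theorem gives a unique critical point $v(\delta,\eta)=v_0+O(\eta)$, smooth in both parameters. The Hessian changes by $O(\eta)$ in the same norm, so it stays positive.

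By uniqueness this point is $G_0$-invariant. Then $\mathcal D_0$ is an invariant element of a semisimple Lie algebra and vanishes. Restoring the non-negative term $\tfrac14\|\mathcal D_0\|^2$ changes neither the minimum nor its energy.

*5. The energy.* At the critical point, $\hat R=\eta\hat R_1+O(\eta^2)$. Stationarity at first order in $\eta$ gives $\mathcal M^\dagger\hat R_1=0$. By step 3, $\hat R_1=(0,r,0,0)$ with $r\perp\mathrm{im}\,\bar\partial$.

Now use the exact identity (3.5). Its right-hand side is $\epsilon\eta(\sigma_0+O(\eta))$, and $[\Phi,f]$ is $O(\epsilon\eta^2)$. Therefore

$$
*\,\bar\partial r=\sigma_0 .
$$

Serre duality gives $H^1(\mathrm{ad}\otimes K_D)=0$, so $\mathrm{im}\,\bar\partial=\ker\bar\partial$ on $(2,1)$-forms. Thus $r$ is the solution of least norm. That norm is

$$
\|r\|^2=\sup_\chi\frac{|\langle\sigma_0,\chi\rangle|^2}{\|\bar\partial\chi\|^2}=\kappa .
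$$

It follows that $\mathcal E_{\rm tot}=\epsilon^2\eta^2h(\delta,\eta)$, with $h$ smooth and $h(\delta,0)=\kappa$.

Finally, the energy is invariant under $(\delta,\eta,\Phi)\to(-\delta,-\eta,-\Phi)$. So $h$ is even, and $h-\kappa=O(\eta^2)+O(\delta\eta)$. ∎

The minimum saturates (3.6) at leading order. The sum over KK vector multiplets that was missing in Section 2 is the Green's function in $\kappa$. The next lemma shows that $\kappa$ cannot vanish by accident in rank two.

**Lemma 3.** *Let $D$ be simply connected and let $E$ be a stable bundle of rank two. Every non-zero $\phi\in H^0(\mathrm{End}_0E\otimes K_D)$ has $[\phi,\phi^\dagger]\not\equiv0$.*

*Proof.* Suppose that $\hat\phi$ is everywhere normal. Then $\det\phi\not\equiv0$, since a normal nilpotent matrix vanishes. Away from the zeros of $\det\phi$, let $\pm\lambda$ be the eigenvalues of $\hat\phi$. The endomorphism $N=\hat\phi/\lambda$ is defined up to sign. It is holomorphic and Hermitian, hence parallel.

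The holonomy of a small loop around the zero locus is close to the identity, so it cannot send $N$ to $-N$. Because $D$ is simply connected, such loops normally generate the fundamental group of the complement. Thus $N$ is single-valued. It is also bounded, so it extends to a non-zero traceless holomorphic endomorphism of $E$. A stable bundle has none. ∎

Suppose now that the Atiyah obstruction $\hat z\mapsto[j(\hat z)]$ is not identically zero. The vector $\mathcal Z_\epsilon$ can be chosen freely, by varying the imaginary anti-self-dual flux components. If $\phi_0$ vanished for every choice, the first equation in (3.10) would make $\hat z_0$ range over all directions, and the second would give $[j]\equiv0$. So $\phi_0\neq0$ outside a proper linear subspace of choices. In the setting of Lemma 3, we conclude that $\kappa>0$ for a generic direction in flux space.

Assumption (ii) is also mild. The masses in a no-scale vacuum are $|m_{3/2}\pm\lambda_i|$, where $\lambda_i$ are the singular values of $e^{K/2}D^2W$ [19]. For pure $(0,3)$ flux, the only non-zero entries of $D^2W$ come from the Atiyah class and are independent of the flux. Hence (ii) holds for all but finitely many values of $|W_0|$, and it continues to hold for nearby ISD fluxes.

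### 3.4 4D uplifting term and dS vacua

Inserting (3.11) into (3.3), with $|m|^2=\delta^2/t$, gives

$$
\boxed{\;V_{\rm up}=m_{3/2}^2\,\frac{\kappa\,t\,\eta^4}{8\pi^2\mathcal V}=m_{3/2}^2\,\frac{\kappa\,\epsilon^4}{8\pi^2w^4}\,\frac{\mathcal V}{t}\ \propto\ \frac{\epsilon^4}{\mathcal V^{4/3}}\;} \tag{3.12}
$$

up to relative corrections $O(\eta^2)+O(\epsilon)$. This agrees with the scaling (2.5). The corrections are smooth in $\delta$ and $\eta$, so they keep their order when differentiated with respect to $\ln\mathcal V$.

We can therefore apply (2.9) with $p=4/3$ and $U=\kappa t\eta^4/8\pi^2$. There is a dS minimum for

$$
1<\frac{5\,a_s\,\kappa\,t\,\eta^4}{54\pi^2\lambda_s\sqrt{\tau_s}}<\frac94 . \tag{3.13}
$$

This is a condition on $\epsilon$ and places no upper bound on the volume.

To see that the approximations improve together, send $g_s\to0$ at fixed $\sqrt{g_s}\,G_3$. This leaves $\mathcal E_{\rm tot}$, $\kappa$, $w$ and the D3 charge of the flux unchanged. By (2.7) and (2.9) the volume grows exponentially in $1/g_s$. Up to powers of $g_s$, condition (3.13) then gives

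$$
\eta\sim\mathcal V^{-1/12},\qquad\delta\sim\mathcal V^{-1/3},\qquad\epsilon\sim\mathcal V^{-5/12}. \tag{3.14}
$$

Both expansion parameters of Theorem 2 go to zero. The dS vacua occur for an open set of real fluxes. The lightest D7 and complex structure modes have masses of order $m_{3/2}$, far above that of the volume modulus.

The effects omitted from (3.4) can be estimated by power counting.

- Higher-derivative terms on the branes and warping have relative size $1/(g_st^2)$ and $Q_{D3}/t^2$, where $Q_{D3}$ is the D3 tadpole. Both fall as $\mathcal V^{-2/3}$ at fixed topology. This is the suppression that was lost in [7].
- The LVS terms shift $z$ by $O(\mathcal V^{-1})$, which is much smaller than $\epsilon$.
- A no-scale breaking term of order $m_{3/2}^2/t^2$ that is linear in the brane displacement would contribute $m_{3/2}^2\,\epsilon/t^2$. This is smaller than (3.12) by $\mathcal V^{-1/12}$.

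As in any LVS model, we assume that the $\Phi$-independent term of order $m_{3/2}^2/t^2$ is absent by the extended no-scale structure [20].

### 3.5 A compact example

Let $X$ be the resolved hypersurface $y^2=P(u_1,u_2,u_3,x)$ of degree 18 in $\mathbb P_{1,1,1,6,9}$, with the involution $y\to-y$. There are two disjoint O7-planes. One wraps the small divisor $D_s\cong\mathbb P^2$, and the other wraps

$$
D=\{P=0\}\subset\mathbb P_{1,1,1,6}.
$$

We place an $SO(8)$ stack on each. The D3 tadpole is $(549+3)/4=138$ [21]. With $H=\mathcal O(1)$ we have $H^2=3$ on $D$, $K_D=9H$ and $J|_D\propto H$.

The choice $B=H/2$ cancels the Freed-Witten shift on both divisors. The small stack can then be left without flux, and it condenses with $a_s=2\pi/6$. The coefficient $\zeta$ is positive whether or not one includes the O7 correction of [22], since $\chi(X)=-540$ and $-540+2(243+9)=-36$.

At $z=0$ we take

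$$
P=x\,P_{12}+u_1P_{17}, \tag{3.15}
$$

with $P_{12}=x^2+\dots$ and $P_{17}$ generic of the indicated degrees. The curve $\Gamma=\{u_1=P_{12}=0\}\subset D$ has genus five. Its line bundle $L=\mathcal O_\Gamma(1)$ has degree two and is generated by $u_2$ and $u_3$. We define a rank two bundle by the Lazarsfeld-Mukai construction [23]:

$$
0\to E\to\mathcal O_D^{\oplus2}\xrightarrow{\ (u_2,u_3)\ }L\to0 . \tag{3.16}
$$

**Proposition 4.** *The surface $D$ is smooth and simply connected. The bundle $E$ is stable, with $4c_2-c_1^2=18$ and $H^1(\mathrm{End}_0E)=0$. Its Atiyah obstruction, as a map from complex structure deformations of $X$ to $H^2(\mathrm{End}_0E)$, has rank 10.*

The proof is in Appendix A. By Donaldson's theorem [24], $\mathrm{End}_0E$ carries an $SO(3)$ connection with $F^{0,2}=\Lambda F=0$. We embed it in $SO(8)$ through the vector bundle $\mathrm{End}_0E\oplus\mathcal O^{\oplus5}$. Then $G_0$ has Lie algebra $\mathfrak{so}(5)$, and

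$$
\mathrm{ad}=(\mathrm{End}_0E)^{\oplus6}\oplus\mathcal O^{\oplus10}.
$$

Hence $H^1(\mathrm{ad})=0$ and assumption (i) holds. The $SO(5)$ singlets form one copy of $\mathrm{End}_0E$, so Lemma 3 applies to $\phi_0$ and gives $\kappa>0$ for generic flux directions.

The bundle carries D3 charge $18/2=9$, which leaves 129 units for three-form flux. Its second Stiefel-Whitney class is $\Gamma$ modulo 2. This has even intersection with every divisor of $X$, since $\Gamma\cdot H=2$ and $\Gamma\cdot D_s=0$, so the usual probe-brane K-theory condition is met. Such classes are expected to be correlated with the parity of the three-form flux quanta [25], which would matter in a search for integer fluxes.

## 4 Conclusions

The uplift of [3] is one case of a general effect. Whenever $W_0\neq0$, the Bianchi identity turns a non-zero $[\Phi,\Phi^\dagger]$ into positive energy, bounded below by (3.6). For graded T-branes this energy is topological, which leads to the control problem of [7]. For a stable bundle it is quartic in $\Phi$, and an Atiyah obstruction makes $\Phi$ proportional to a flux-dependent distance $\epsilon$. The resulting uplift (3.12) has no quantised coefficient, leaves no D7 scalar massless, and is compatible with exponentially large volume.

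Two limitations remain. First, we have not found integer fluxes. In the example the flux vacuum must lie within $\epsilon$ of a locus of complex codimension ten. If vacua are smoothly distributed [19], a fraction of order $\epsilon^{20}$ of them do so. This is only an estimate. The number of vacua at fixed tadpole is finite, so the smallest attainable $\epsilon$ and $g_s$ will limit the volume in any given model.

Second, we have not improved the LVS itself. In particular, corrections localised on the small cycle are not suppressed by the overall volume, for this uplift or any other.

The natural next step is an explicit flux search near the locus (3.15), or near a similar locus of lower codimension.

## A Properties of the bundle

**The surface.** A generic $D$ of the form (3.15) misses the singular point of the ambient space. By Bertini's theorem it is smooth away from the line $C=\{x=u_1=0\}$. It is smooth along $C$ because $P_{12}$ and $P_{17}$ have no common zero there.

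As a smooth weighted hypersurface, $D$ is simply connected and has $H^1(\mathcal O_D(k))=0$ for all $k$ [26]. Sections of $\mathcal O_D(k)$ and of $L^k$ are restrictions of polynomials. The projection $D\to\mathbb P^2$ is finite of degree three, and $C+\Gamma=H$.

Since $K_\Gamma=L^4$ and $K_D|_\Gamma=L^9$, adjunction gives $N_{\Gamma/D}=L^{-5}$ and $\Gamma^2=-10$. From (3.16), $c_1(E)=-\Gamma$ and $c_2(E)=2$. Hence $4c_2-c_1^2=18$.

**Stability.** The slope of $E$ with respect to $H$ is $-1$. Suppose that a line bundle $M$ of degree at least $-1$ maps non-trivially to $E$. The map is a pair of sections $(s_2,s_3)$ of $M^{-1}$ with $u_2s_2+u_3s_3=0$ on $\Gamma$.

The degree of $M^{-1}$ is 0 or 1. In the first case $M$ is trivial. In the second, $M^{-1}=\mathcal O(C')$ for a curve $C'$ that projects isomorphically onto a line of $\mathbb P^2$. Adjunction then gives $C'^2=-11$, so $\mathcal O(C')$ has only one section.

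In both cases $s_i=c_is$ for constants $c_i$, and $s$ does not vanish identically on $\Gamma$. So $c_2u_2+c_3u_3=0$ on $\Gamma$, which forces $c_2=c_3=0$. This is a contradiction, and $E$ is stable. In particular $h^0(\mathrm{End}E)=1$.

**Rigidity.** Twist (3.16) by $K_D$. The map $H^0(K_D)^{\oplus2}\to H^0(L^{10})$ is onto, because every monomial of degree 10 in $u_2,u_3,x$ is divisible by $u_2$ or $u_3$. Thus $H^1(E\otimes K_D)=0$, and $H^1(E^*)=0$ by Serre duality.

The dual of (3.16) is

$$
0\to\mathcal O_D^{\oplus2}\to E^*\to L^{-6}\to0 ,
$$

so $h^0(E^*)=2$. The restriction $E^*|_\Gamma$ has determinant $L^{-5}$ and maps onto $L^{-6}$, so the kernel is $L$. It follows that $h^0(E^*|_\Gamma\otimes L)=h^0(L^2)=3$. Tensoring (3.16) with $E^*$ now gives

$$
0\to H^0(\mathrm{End}E)\to\mathbb C^4\to\mathbb C^3\to H^1(\mathrm{End}E)\to0 .
$$

Since $h^0(\mathrm{End}E)=1$, we obtain $H^1(\mathrm{End}E)=0$.

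**Obstruction.** A deformation $P\to P+\delta P$ gives an obstruction $\mathrm{ob}(E)\in H^2(\mathrm{End}E)$, which commutes with morphisms of bundles [8]. Its trace $\beta\in H^2(\mathcal O_D)$ is proportional to the $(0,2)$ part acquired by $c_1(E)=C-H$.

Suppose that the traceless part vanishes, so that $\mathrm{ob}(E)=\tfrac12\beta\,\mathrm{id}$. The trivial bundle is unobstructed. Hence $\beta$ annihilates every composition $\mathcal O(-1)\to E\to\mathcal O$. Combine the maps $(u_1,0)$ and $(u_3,-u_2)$ into $E$ with the two projections $E\to\mathcal O$. This gives $u_i\beta=0$ in $H^2(\mathcal O_D(1))$ for $i=1,2,3$.

By Serre duality, $\beta$ then pairs to zero with $u_i$ times any polynomial of degree 8. These products span $H^0(K_D)$, so $\beta=0$. The traceless obstruction is therefore non-zero whenever $\beta$ is.

To compute $\beta$, use the normal bundle sequence of $C$:

$$
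0\to N_{C/D}=\mathcal O_C(-11)\to\mathcal O_C(1)\oplus\mathcal O_C(6)\to\mathcal O_C(18)\to0 .
$$

The obstruction to moving $C$ with $D$ is the image of $\delta P|_C$ in $H^1(N_{C/D})=\mathbb C^{10}$. Every element arises in this way, because the middle term has no $H^1$.

Up to a non-zero constant, $\beta$ is the image of this obstruction under the semiregularity map $H^1(N_{C/D})\to H^2(\mathcal O_D)$ [27]. That map is injective, since its dual $H^0(K_D)\to H^0(\mathcal O_C(9))$ is onto. So $\delta P\mapsto\beta$ has rank 10.

If $\beta=0$, then $C$ moves with $D$, and a change of coordinates restores the form (3.15) to first order. The bundle $E$ then deforms as well. The traceless obstruction thus has the same kernel as $\beta$, and has rank 10. ∎

## B Normalisation of the D7 potential

We start from eqs. (4.10)–(4.12) of [6], in Einstein frame with $2\pi\sqrt{\alpha'}=1$. There the branes are displaced by $\phi^z/2\pi$ in the normal direction and the gauge flux is $F/2\pi$, in a Hermitian convention. Let $g_\perp$ be the metric on the normal bundle, and normalise $\Phi\propto\iota_\phi\Omega$ by $|\hat\Phi|^2=g_sg_\perp|\phi^z|^2$. After tadpole cancellation, the scalar terms in the 4D Lagrangian include

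$$
-\frac1{2\pi}\|D_\mu\Phi\|^2-\frac1\pi\,\mathcal E,\qquad |m|^2=\frac{g_s}{4}\,|G_3^{(0,3)}|^2 .
$$

For $\mu=0$ a zero mode of $\Phi$ has squared mass $2|m|^2=\tfrac12g_s|G_3^{(0,3)}|^2$. This equals $m_{3/2}^2$, in agreement with the soft mass found in [3]. In the same units $M_P^2=4\pi\mathcal V$. Dividing $\mathcal E/\pi$ by $m_{3/2}^2M_P^2$ gives (3.3).

Traces and volumes are taken in the covering space. The factor $1/2$ of the orientifold quotient cancels in this ratio.
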